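# A short proof of Helfgott's theorem on power-free values of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helfgott determined the density of $k$-free values of a polynomial along any predictable tight set, such as the primes, when its irreducible factors have degree at most $k+1$ and satisfy an entropy condition. We give a short elementary proof that needs no entropy condition. The diophantine part uses only the pigeonhole principle, a first-order Taylor expansion in one variable, one determinant, polynomial interpolation and the divisor bound.

## 1. Introduction

### 1.1. The theorem

The letter $p$ always denotes a prime. An integer is *$k$-free* if no $p^k$ divides it. For a set $S$ of positive integers, put $S(N)=S\cap[1,N]$. Following Helfgott [H1], call $S$ *predictable* if
$$\rho(a,m)=\lim_{N\to\infty}\frac{|\{n\in S(N): n\equiv a \bmod m\}|}{|S(N)|}$$
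exists for all $a$ and all $m\ge1$.

Let $\mathcal P$ be a set of primes of dimension $\kappa$, meaning that
$$\prod_{p\in\mathcal P,\ p\le N}(1-1/p)\asymp(\log N)^{-\kappa}. \tag{1}$$
By Mertens' theorem, $0\le\kappa\le1$. Call $S$ *$(\mathcal P,\kappa)$-tight* if

- for some fixed $\eta>0$, no $n\in S$ has a prime factor $p\in\mathcal P$ with $p<n^\eta$, and
- $|S(N)|\gg N/(\log N)^\kappa$ for large $N$.

**Theorem 1.** *Let $S$ be predictable and $(\mathcal P,\kappa)$-tight, let $k\ge2$, and let $f\in\mathbb Z[x]$ be nonzero. Suppose that each nonconstant irreducible factor $g$ of $f$, of multiplicity $r_g$, satisfies*
$$\deg g\le k_g+1,\qquad\text{where } k_g=\lceil k/r_g\rceil .$$
*If $\kappa=1$, suppose that $x^k\nmid f$. Then*
$$\lim_{N\to\infty}\frac{|\{n\in S(N): f(n)\text{ is $k$-free}\}|}{|S(N)|}=\lim_{z\to\infty}c_z, \tag{2}$$
*where*
$$c_z=\sum_{\substack{m\ge1\\ p\mid m\Rightarrow p\le z}}\mu(m)\sum_{\substack{0\le a<m^k\\ f(a)\equiv0 \bmod m^k}}\rho(a,m^k).$$

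This is the Main Theorem of [H1] with its entropy hypothesis removed. We have made explicit two points that are implicit there: the estimate (1) is two-sided, and the degenerate case $\kappa=1$, $x^k\mid f$ is excluded. Section 5 shows that the statement is false if either point is dropped.

The primes are predictable and tight. So Theorem 1 contains Erdős's conjecture on $(d-1)$-free values of polynomials of degree $d\ge3$ at prime arguments, for every Galois group.

The difficulty lies in the following estimate.

**Theorem 2.** *Let $g\in\mathbb Z[x]$ be irreducible of degree $d\ge1$, let $k\ge\max(2,d-1)$, and put $\delta=1/(60d)$. For $N,z\ge1$,*
$$|\{1\le n\le N: p^k\mid g(n)\text{ for some }p>z\}|\ll_g N/z+N^{1-\delta}.$$

### 1.2. Previous results

For $k=d-1$ and integer arguments, Erdős [E] proved that there are infinitely many $k$-free values under the necessary local condition. Hooley [Ho] obtained the asymptotic formula. For prime arguments, Nair [N] treated $d\ge7$, Browning [B] treated $d\ge5$, and Helfgott [H2] treated all cubics. The proof in [H1] uses heights on Jacobians, Mumford's gap principle, descent, sphere packings and large deviations.

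Reuss [R] proved Erdős's conjecture for all $d\ge3$. His work yields a power-saving estimate of the form in Theorem 2; see also [BB]. Together with a routine sieve argument, it gives the simplest earlier route to Theorem 1 that I know. The recent preprint [O] reaches $k=d-2$ for integer arguments, with $d\ge 4$, by a considerable elaboration of Reuss's method. It quotes [R] for $k=d-1$.

### 1.3. What is new

The contribution of this paper is the proof of Theorem 2. Like Reuss, we start from a factorization $M(n-\theta)=\alpha^k\beta$, where $g(\theta)=0$. The main new step is to group the solutions along short segments $\alpha,\alpha+1,\dots,\alpha+T$. On each segment, $n$ is a rational function of the single variable $t$ in $\alpha+t$. This function is not a polynomial, so it is rarely an integer.

| Task | In [R] | Here |
|---|---|---|
| Factor $n-\theta$ | Ideal factorization and Dirichlet's unit theorem | Pigeonhole and rounding in $\mathbb Z[\theta]$ |
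| Treat $p>N^{1+\delta}$ | Heath-Brown's determinant-method theorem on integer points on curves | The identity (7) |
| Find a relation when $p\approx N$ | Taylor series in $d-1$ variables and a bound for generalized Vandermonde determinants, with $d=3$ separate | A matrix of rank at most three plus a small error |
| Count its solutions | A reduced lattice basis for each box of directions, then elimination in $d$ variables | Integer values of a rational function of one variable |

The price is a weaker exponent, which does not affect Theorem 1.

Several ideas are borrowed. The use of $\mathbb Q(\theta)$ in this problem goes back at least to Nair [N], and Step 2 below is a spacing argument in the tradition of [HR] and [N]. Auxiliary relations from small integer determinants come from Bombieri and Pila [BP]. Heath-Brown [HB] and Reuss [R] applied them to the pair $(\alpha,\beta)$, and the idea of eliminating $\beta$ through a relation linear in $\beta$ is taken from [R]. The deduction of Theorem 1 follows the usual pattern of [Ho] and [H1].

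We quote only textbook results: the divisor bound $\tau(m)\ll_\varepsilon m^\varepsilon$ and, in Section 4, an upper-bound sieve and the theorems of Mertens and Dirichlet on primes.

## 2. Two lemmas

Let $g$ be monic and irreducible of degree $d\ge2$, and let $k=\max(2,d-1)$. The roots $\theta=\theta_1,\dots,\theta_d$ of $g$ are distinct and nonzero. Put $R=\mathbb Z[\theta]$.

For $\xi\in\mathbb Q(\theta)$, write $\xi_1,\dots,\xi_d$ for its conjugates. Its *coordinates* are those in the basis $1,\theta,\dots,\theta^{d-1}$. The largest coordinate and the largest conjugate have comparable absolute values.

Fix closed discs $D_j$ centred at $\theta_j$ that are pairwise disjoint and avoid $0$. Take them so small that
$$|w^k-w'^k|\ge|w-w'| \tag{3}$$
whenever $w$ is a quotient of two points of some $D_i$ and $w'$ is a quotient of two points of some $D_j$. This is possible because $(w^k-w'^k)/(w-w')\to k\ge2$ as $w,w'\to1$.

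**Lemma 3.** *There are positive integers $C,M$, depending only on $g$, with the following property. Suppose that $P<p\le2P$, $p\nmid\operatorname{disc}g$ and $p^k\mid g(n)$. Put $A=CP^{1/d}$. Then there are $\alpha,\beta\in R$ such that*
$$M(n-\theta)=\alpha^k\beta,\qquad \alpha_j/A\in D_j\ \ (1\le j\le d),\qquad p\mid\alpha_1\cdots\alpha_d. \tag{4}$$

*Proof.* Let $\mathfrak p$ be the kernel of the homomorphism $R\to\mathbb F_p$ sending $\theta$ to $n$. It is a maximal ideal of index $p$.

Write $g(x)=g(n)+(x-n)h(x)$. Then $(n-\theta)h(\theta)=g(n)\in\mathfrak p^k$. Since $h(n)=g'(n)\not\equiv0\bmod p$, the element $h(\theta)$ lies outside $\mathfrak p$ and is therefore invertible modulo $\mathfrak p^k$. Hence $n-\theta\in\mathfrak p^k$.

More than $p$ elements of $R$ have all their coordinates in $[0,p^{1/d}]$, so two of them are congruent modulo $\mathfrak p$. Their difference is a nonzero $\omega\in\mathfrak p$ with $\omega_j\ll P^{1/d}$ for all $j$.

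Multiply the coordinates of $\theta/\omega$ by $A$ and round them to integers. This gives $\gamma\in R$ with $\gamma_j=A\theta_j/\omega_j+O(1)$. Then $\alpha=\gamma\omega$ lies in $\mathfrak p$, and
$$\alpha_j/A=\theta_j+O_g(1/C).$$
Fix $C$ large enough that $\alpha_j/A\in D_j$ for all $j$.

The index $[\mathfrak p:\alpha R]=|\alpha_1\cdots\alpha_d|/p$ is $O_g(1)$, so it divides a positive integer $m$ depending only on $g$. Thus $m\mathfrak p\subseteq\alpha R$, and $m^k(n-\theta)\in\alpha^kR$. Take $M=m^k$. ∎

The second lemma is a standard use of the divisor bound. It is uniform in the coefficients of $F$.

**Lemma 4.** *Let $F\in\mathbb C(x)$ be a quotient of polynomials of degree at most $D$, and suppose that $F$ is not a polynomial. For $X\ge2$, there are $O_{D,\varepsilon}(X^\varepsilon)$ pairs of integers $(t,n)$ with $|t|,|n|\le X$ and $F(t)=n$.*

*Proof.* We may assume that there are more than $2D$ pairs. Write $F=v_0/u_0$ in lowest terms, so that $\deg u_0\ge1$.

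Consider the equations $v(t)=nu(t)$, one for each pair. They form a homogeneous linear system in the coefficients of polynomials $u,v$ with $\deg u\le\deg u_0$ and $\deg v\le\deg v_0$. The system has integer coefficients of size at most $X^{D+1}$, and it has the nonzero solution $(u_0,v_0)$. By Cramer's rule it has a nonzero integer solution $(u,v)$ of size $X^{O_D(1)}$.

The polynomial $vu_0-uv_0$ has degree at most $2D$ and more than $2D$ zeros, so it vanishes. Hence $u_0\mid u$, and $(u,v)$ is a constant multiple of $(u_0,v_0)$. In particular $u$ and $v$ have no common root.

Their resultant $r$ is therefore a nonzero integer of size $X^{O_D(1)}$, and it lies in the ideal $(u,v)$ of $\mathbb Z[x]$. For each of our pairs, $u(t)$ divides $v(t)$ and so divides $r$. This leaves $O_{D,\varepsilon}(X^\varepsilon)$ values of $u(t)$, each taken at most $D$ times. ∎

## 3. Proof of Theorem 2

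Implied constants may depend on $g$ and $\varepsilon$.

We may take $k=\max(2,d-1)$. We may also take $g$ monic: if its leading coefficient is $a$, which we may suppose positive, replace $g(x)$ by $a^{d-1}g(x/a)$ and $n$ by $an$. By dyadic summation it suffices to count $n\in(N,2N]$ for large $N$. For such $n$ we have $0<g(n)\ll N^d$.

### Step 1. Small primes, and the set-up

The congruence $g(n)\equiv0\bmod p^k$ has $O(1)$ solutions. Indeed, by Hensel's lemma it has at most $d$ when $p\nmid\operatorname{disc}g$. So the primes $z<p\le N^{1-\delta}$ contribute
$$\ll\sum_{z<p\le N^{1-\delta}}(N/p^2+1)\ll N/z+N^{1-\delta}.$$
If $d=1$, no larger primes occur, so assume $d\ge2$.

The remaining primes lie in $O(\log N)$ intervals $(P,2P]$ with $P\ge N^{1-\delta}$ and $P^k\ll N^d$. Fix one such interval. Let $\mathcal E$ be the set of $n\in(N,2N]$ such that $p^k\mid g(n)$ for some $p\in(P,2P]$. It suffices to prove
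$$|\mathcal E|\ll N^{1-2\delta+\varepsilon}. \tag{5}$$

For each $n\in\mathcal E$, choose one such $p$ and one factorization (4). Put $B=N/A^k$. Then
$$|\alpha_j|\asymp A,\qquad|\beta_j|\asymp B,\qquad A^d\asymp P,\qquad B^d\asymp N^d/P^k,\qquad A^2\le A^k\ll N. \tag{6}$$
In particular $B\gg1$.

Each $\alpha$ occurs for only $O(1)$ values of $n$. To see this, note that $|\alpha_1\cdots\alpha_d|/p$ is a bounded positive integer, so $\alpha$ leaves $O(1)$ choices for $p$. Since $p^k>N$, each $p$ leaves $O(1)$ choices for $n$.

### Step 2. Each $\beta$ occurs for only $O(1)$ values of $n$

Suppose that $n\ne n'$ have factorizations $\alpha^k\beta$ and $\alpha'^k\beta$. Put $\xi=\alpha'/\alpha$, so that $\xi^k=(n'-\theta)/(n-\theta)$. For $i\ne j$,
$$\xi_i^k-\xi_j^k=\frac{(n'-n)(\theta_i-\theta_j)}{(n-\theta_i)(n-\theta_j)}\ne0. \tag{7}$$
By (3) and (6),
$$0<|\alpha_i'\alpha_j-\alpha_i\alpha_j'|=|\alpha_i\alpha_j|\,|\xi_i-\xi_j|\ll\frac{A^2|n-n'|}{N^2}\ll\frac{|n-n'|}{N}.$$
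The product $\prod_{i\ne j}(\alpha_i'\alpha_j-\alpha_i\alpha_j')$ is a symmetric polynomial in the roots of $g$ with integer coefficients. It is therefore a nonzero integer. Hence $|n-n'|\gg N$, which proves the claim.

There are $O(B^d)$ possible $\beta$, so $|\mathcal E|\ll N^d/P^k$. This proves (5) if $d=2$, and also if $d\ge3$ and $P\ge N^{1+\delta}$. From now on we assume
$$d\ge3,\qquad k=d-1,\qquad N^{1-\delta}\le P\le N^{1+\delta}. \tag{8}$$

### Step 3. A linear relation on each short segment

Put $T=N^{3\delta}$. For large $N$ we have $T^3\le A$.

The coordinates of each $\alpha$ are $O(A)$. Fix the last $d-1$ coordinates and cut the range of the first into intervals of length $T$. This divides the possible $\alpha$ into
$$O(A^d/T)=O(N^{1-2\delta})$$
segments. To prove (5), we show that each segment accounts for $O(N^\varepsilon)$ elements of $\mathcal E$.

Fix a segment, and fix one $\alpha$ in it that arises from an element of $\mathcal E$. The elements of $\mathcal E$ belonging to the segment give *solutions* $(n,t,\beta)$ of
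$$M(n-\theta)=(\alpha+t)^k\beta,\qquad t\in\mathbb Z,\quad|t|\le T. \tag{9}$$

Put $y_j=M\alpha_j^{-k}$ and $y_j'=-kM\alpha_j^{-k-1}$. Taylor's formula gives
$$\beta_j=\frac{M(n-\theta_j)}{(\alpha_j+t)^k}=n(y_j+ty_j')+O(BT^2/A^2).$$
The term involving $\theta_j$ has been absorbed in the error, since $A^{-k}=B/N\ll B/A^2$.

Attach to each solution the row vector
$$(\beta_1,\dots,\beta_d,\,t\beta_1,\dots,t\beta_d)=n(\mathbf y,\mathbf 0)+nt(\mathbf y',\mathbf y)+nt^2(\mathbf 0,\mathbf y')+O(BT^3/A^2).$$
The four terms on the right are $O(B)$, $O(BT)$, $O(BT^2/A)$ and $O(BT^3/A^2)$. The last of these bounds is the smallest.

Let $\Delta$ be the determinant of any $2d$ such rows, and expand it by multilinearity. The first three terms are multiples of three fixed vectors, so each of them is used at most once in a nonzero term of the expansion. Therefore
$$\Delta\ll B\cdot BT\cdot\frac{BT^2}{A}\cdot\Big(\frac{BT^3}{A^2}\Big)^{2d-3}=\frac{B^{2d}\,T^{6k}}{A^{4d-5}}.$$
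By (6) and (8),
$$B^{2d}\ll N^{2+2k\delta},\qquad T^{6k}=N^{18k\delta},\qquad A^{4d-5}\gg P^{7/3}\ge N^{7(1-\delta)/3}.$$
Hence
$$\Delta\ll N^{-1/3+(20k+7/3)\delta}=o(1),$$
because $(20k+7/3)\delta<20d\delta=1/3$.

On the other hand, $\Delta$ is an integer. Indeed, each row is the integer vector of coordinates of $(\beta,t\beta)$ multiplied by the block matrix $\operatorname{diag}(W,W)$, where $W=(\theta_j^{\,i-1})_{i,j}$ and $(\det W)^2=\operatorname{disc}g$.

So $\Delta=0$ for large $N$, and the rows do not span $\mathbb C^{2d}$. The same conclusion is trivial if there are fewer than $2d$ solutions. Thus there are complex numbers $\lambda_j,\mu_j$, not all zero, such that every solution satisfies
$$\sum_{j=1}^d(\lambda_j+\mu_jt)\beta_j=0. \tag{10}$$

### Step 4. Counting the solutions on a segment

Define
$$U(x)=\sum_{j=1}^d\frac{\lambda_j+\mu_jx}{(\alpha_j+x)^k},\qquad V(x)=\sum_{j=1}^d\theta_j\,\frac{\lambda_j+\mu_jx}{(\alpha_j+x)^k}.$$
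Substituting (9) into (10) gives $nU(t)=V(t)$.

Let $e_j\in\{0,\dots,k\}$ be the order of the pole of the $j$th summand of $U$ at $-\alpha_j$, and put $e=\sum_j e_j$. Since $k\ge2$, every nonzero summand has a pole. The $\alpha_j$ are distinct, so these poles cannot cancel. Hence $U\ne0$ and $1\le e\le dk$.

Both $U$ and $V$ vanish at infinity. So, over the common denominator $\prod_j(x+\alpha_j)^{e_j}$, their numerators have degree less than $e$.

In particular $U(t)=0$ for only $O(1)$ values of $t$. By the last paragraph of Step 1, these account for $O(1)$ solutions. Every other solution satisfies
$$n=F(t),\qquad\text{where }F=V/U.$$
If $F$ is not a polynomial, Lemma 4 shows that there are $O(N^\varepsilon)$ such solutions.

Suppose that $F$ is a polynomial. Then $\deg F<e$. The function $V-\theta_jU$ has no pole at $-\alpha_j$, so $F-\theta_j=(V-\theta_jU)/U$ vanishes there to order at least $e_j$. Writing $a_j=\alpha_j/A\in D_j$, we obtain
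$$F(Ax)\equiv\theta_j\pmod{(x+a_j)^{e_j}}\qquad(1\le j\le d).$$

For any $(a_1,\dots,a_d)$ in the compact set $D_1\times\dots\times D_d$, the $a_j$ are distinct. By the Chinese remainder theorem, these congruences then determine a unique polynomial of degree less than $e$. Its coefficients solve a nonsingular linear system that depends continuously on the $a_j$, so they are bounded on this compact set. There are only finitely many choices of $(e_j)$, so the coefficients of $F(Ax)$ are $O(1)$.

Thus $F(t)=O(1)$ for $|t|\le A$. Since $n>N$, no solution satisfies $n=F(t)$ when $N$ is large.

In either case the segment has $O(N^\varepsilon)$ solutions. This proves (5), and hence Theorem 2. ∎

## 4. Proof of Theorem 1

Implied constants may now depend on $S$, $\mathcal P$, $f$ and $k$. Since $\kappa\le1$, we have $|S(N)|\gg N/\log N$.

We use the standard upper-bound sieve [MV, Theorem 3.6] in the following form. If $y\ge2$ and every prime factor of $Q$ is at most $\sqrt y$, then an interval of length $y$ contains $O\big(y\prod_{p\mid Q}(1-1/p)\big)$ integers coprime to $Q$. The implied constant is absolute.

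**Lemma 5.** *For large $N$, uniformly in $a$ and $q\le N^{1/4}$,*
$$|\{n\in S(N):n\equiv a\bmod q\}|\ll\frac{|S(N)|}{q}\prod_{p\mid q,\ p\in\mathcal P}(1-1/p)^{-1}.$$

*Proof.* We may assume $\eta\le1/2$. The integers $n\le\sqrt N$ contribute $O(|S(N)|/q)$.

Every other $n\in S(N)$ is coprime to the product $Q$ of the primes $p\in\mathcal P$ with $p\le N^{\eta/2}$ and $p\nmid q$. Write $n=a+qm$, and choose $\bar q$ with $q\bar q\equiv1\bmod Q$. Then $m+a\bar q$ is coprime to $Q$ and lies in an interval of length $N/q$. By the sieve and (1), the number of such $n$ is
$$\ll\frac Nq\prod_{p\mid Q}(1-1/p)\ll\frac{N}{q(\log N)^\kappa}\prod_{p\mid q,\ p\in\mathcal P}(1-1/p)^{-1}.$$
The lemma follows by tightness. ∎

By predictability and inclusion–exclusion, $c_z$ is the relative density in $S$ of those $n$ for which $p^k\nmid f(n)$ for all $p\le z$. It is nonnegative and nonincreasing in $z$, so it has a limit.

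Write $f=c\prod_g g^{r_g}$, where $c\in\mathbb Z$ and the $g$ are primitive, irreducible, nonconstant and pairwise coprime.

**Main case: every $k_g\ge2$.** Fix $z\ge2$ larger than all primes dividing $c$, the leading coefficients and discriminants of the $g$, and their pairwise resultants.

If $p>z$ and $p^k\mid f(n)$, then $p$ divides exactly one $g(n)$, and $p^{k_g}\mid g(n)$. By Hensel's lemma, $n$ then lies in one of at most $\deg f$ classes modulo $p^2$. By Lemma 5, the primes $z<p\le(\log N)^2$ therefore account for
$$\ll|S(N)|\sum_{p>z}p^{-2}\ll|S(N)|/z$$
elements of $S(N)$.

Now apply Theorem 2 to each $g$, with exponent $k_g$. The primes $p>(\log N)^2$ account for $O(N/(\log N)^2)=o(|S(N)|)$ elements.

So the upper and lower limits of the ratio in (2) are both $c_z+O(1/z)$. Letting $z\to\infty$ proves (2).

**Degenerate case: some $k_g=1$.** Here $g^k\mid f$ and $\deg g\le2$. The value $f(n)$ can be $k$-free only if $|g(n)|=1$, so the left side of (2) is $0$. We must show that $c_z\to0$.

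Let $\mathcal Q$ be the set of primes $p$ modulo which $g$ has a root $a_p$, where we require $a_p\not\equiv0$ if $p\in\mathcal P$. Then $\sum_{p\in\mathcal Q}1/p=\infty$:

- If $g=\pm x$, then $\kappa<1$ and $\mathcal Q$ is the complement of $\mathcal P$. Use (1) and Mertens' theorem.
- Otherwise $g(0)\ne0$. If $g$ is linear, $\mathcal Q$ contains all large primes. If $g$ is quadratic, $\mathcal Q$ contains all large primes modulo which $\operatorname{disc}g$ is a square, and Dirichlet's theorem applies.

Let $q$ be the product of the primes $p\le z$ in $\mathcal Q$. For each $p\mid q$, every sufficiently large $n$ counted by $c_z$ avoids the class $a_p\bmod p$. It also avoids $0\bmod p$ if $p\in\mathcal P$. Summing Lemma 5 over the remaining classes modulo $q$ gives
$$c_z\ll\prod_{p\mid q,\ p\notin\mathcal P}\frac{p-1}{p}\prod_{p\mid q,\ p\in\mathcal P}\frac{p-2}{p-1}\le\prod_{p\mid q}\Big(1-\frac1p\Big),$$
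which tends to $0$ as $z\to\infty$. ∎

## 5. Two remarks on the statement in [H1]

**The dimension.** The definition of dimension printed in [H1] gives only an upper bound for $\prod(1-1/p)^{-1}$. The reverse bound is used in §5 of that paper, where the sieve majorant is asserted to have total mass $O(N/(\log N)^\kappa)$.

The reverse bound cannot be omitted. Without it we could take $\mathcal P=\varnothing$ and $\kappa=1$. Let $q_j$ be the largest prime not exceeding $\sqrt j$, and put
$$S=\bigcup_{j\ge4}\{n:2^j<n\le2^{j+1},\ q_j^2\mid n\}.$$
Then $|S(N)|\gg N/\log N$ and $\rho(a,m)=1/m$. For $f=x$ and $k=2$, the two sides of (2) are $0$ and $6/\pi^2$.

**The factor $x^k$.** If $S$ is the set of primes and $f=x^k$, the two sides of (2) are $0$ and $1$. So the exclusion in Theorem 1 cannot be dropped. In Theorem 1.1 of [H1], this case is excluded by the hypothesis that $f$ has no root of multiplicity at least $k$.
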